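\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the global stability of the dormant state\\ in a free boundary model of tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the spherically symmetric Byrne--Chaplain model of a nonnecrotic tumor, in which a parabolic equation for the nutrient is coupled with a nonlocal law for the tumor radius. There are two parameters: the ratio $\mu>0$ between the time scales of the nutrient and of the tumor, and the proliferation threshold $\theta\in(0,1)$. Friedman and Reitich proved in 1999 that the tumor approaches its unique dormant state if $\mu$ is sufficiently small. We address the question of how small $\mu$ has to be. We construct a Lyapunov functional and prove that all solutions converge exponentially whenever $\mu(1-\theta)\le1$. As a consequence, the dormant state is globally stable for every $\theta$ if and only if $\mu\le1$. For $\theta\le1/50$ we find the exact range of global stability, which is $\mu<(1-\sqrt\theta)^{-2}$.
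\end{abstract}

\section{Introduction}

Free boundary problems have been used to describe the growth of tumors since the work of Greenspan \cite{G}. A basic model is due to Byrne and Chaplain \cite{BC}, and its rigorous study was begun by Friedman and Reitich \cite{FR}. The tumor is a ball of radius $R(t)$ in $\mathbb R^3$. The nutrient concentration solves $c\sigma_t=\Delta\sigma-\lambda\sigma$ inside and equals $\bar\sigma$ on the boundary. Volume is produced at the rate $\alpha(\sigma-\tilde\sigma)$, where $0<\tilde\sigma<\bar\sigma$. After rescaling $x$, $t$ and $\sigma$, and with $r=|x|$, the system reads
\begin{align}
&\sigma_t=\Delta\sigma-\sigma\qquad\mbox{for }r<R(t),\ t>0,\label{eq1}\\
&R^2\dot R=\mu\int_0^{R}(\sigma-\theta)\,r^2\,dr,\label{eq2}
\end{align}
where $\mu=c\alpha\bar\sigma/\lambda>0$ and $\theta=\tilde\sigma/\bar\sigma\in(0,1)$. The boundary and initial conditions are
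\begin{align}
&\sigma(R(t),t)=1,\label{bcs}\\
&R(0)=R_0,\qquad\sigma(r,0)=\sigma_0(r).\label{ics}
\end{align}

There is exactly one stationary solution, called the dormant state, and the main question about the dynamics is whether it attracts every solution. In the quasi-stationary case $c=0$ the problem reduces to a scalar ordinary differential equation, and the answer is affirmative. Friedman and Reitich \cite{FR} proved convergence for sufficiently small $c>0$. They also showed that the radius stays bounded under an explicit restriction on $c$, and that it can grow exponentially for larger $c$. This left open the behavior of the bounded solutions when $c$ is not small, and in particular the value of $c$ at which global stability is lost.

The convergence theorem has since been extended to models with inhibitors \cite{CF}, nonlinear rates \cite{C}, angiogenesis \cite{FL} and a Gibbs--Thomson relation \cite{W}. To our knowledge, all such results either assume $c=0$ (see \cite{WXZ} for recent work) or are perturbations of that case. Away from it, local results are available: Friedman and Hu \cite{FH1,FH2} analyzed the linear stability of the dormant state and its Hopf bifurcation.

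We obtain global results that are not perturbative. Set
\begin{equation}
\mu_c=\mu_c(\theta):=(1-\sqrt\theta)^{-2}.\label{muc}
\end{equation}
We first prove that all solutions converge exponentially to the dormant state if $\mu(1-\theta)\le1$ (Theorem \ref{thm1}). The constant $1$ cannot be increased. In fact, global stability holds for all values of $\theta$ exactly when $\mu\le1$, that is, when $c\alpha\bar\sigma\le\lambda$ (Corollary \ref{cor1}). We then show, in an explicit range of $\mu$ which tends to $(0,2)$ as $\theta\to0$, that each solution either converges or has $R(t)\to\infty$ (Theorem \ref{thm2}). For $\theta\le1/50$ this settles the question completely: the dormant state is globally stable if and only if $\mu<\mu_c$ (Corollary \ref{cor2}).

Both proofs use the fact that the tumor volume solves the equation of a linear oscillator forced by the flux of nutrient through the free boundary. For Theorem \ref{thm1} we show that the work done by this flux is a time derivative minus a nonnegative term. To this end we adapt the construction of Lyapunov functionals for scalar one-dimensional parabolic equations due to Zelenyak \cite{Z} and Matano \cite{M} (see also \cite{LF}). That construction contains an arbitrary function of two variables, which we choose so that the term generated by the moving boundary cancels the work of the flux. For Theorem \ref{thm2} we compare the tumor with a ball whose excess volume decays exponentially. This argument is related to the exponential ordering of Smith and Thieme \cite{ST} for delay equations.

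We do not determine the exact range of global stability for $\theta>1/50$. It cannot be $\mu<\mu_c$ for all $\theta$, since for $\theta$ close to $1$ the dormant state becomes unstable earlier (Lemma \ref{spec}). Nonradial solutions are not considered.

\paragraph{Plan of the paper.} Section \ref{sec:pre} collects the balance laws, the bounds on the radius and the local theory. In Section \ref{sec:lyap} we construct the Lyapunov functional and prove convergence for $\mu(1-\theta)\le1$. Section \ref{sec:thr} contains the alternative between convergence and unbounded growth, and the exact threshold.

\section{Notation and preliminaries}\label{sec:pre}

We always assume that $R_0>0$ and that $\sigma_0$ is a radial $C^2$ function on $\{|x|\le R_0\}$ with $0\le\sigma_0\le1$ and $\sigma_0(R_0)=1$. Problem \eqref{eq1}--\eqref{ics} then has a unique classical solution for all $t\ge0$, and $0\le\sigma\le1$ (see \cite{FR}). We write
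\[
V:=\frac{R^3}{3},\qquad N:=\int_0^R\sigma r^2\,dr,\qquad n:=\frac NV,\qquad q(t):=\sigma_r(R(t),t).
\]
Hopf's lemma gives $q(t)>0$ for $t>0$. From \eqref{eq1}--\eqref{bcs} we obtain
\begin{equation}
\dot V=\mu(N-\theta V),\qquad \dot N=R^2q-N+\dot V.\label{bal}
\end{equation}
In particular, $|\dot V|\le\mu V$. Eliminating $N$, we find
\begin{equation}
\frac1\mu\ddot V+\Big(\frac1\mu-(1-\theta)\Big)\dot V+\theta V=R^2q.\label{osc}
\end{equation}

The function $v(y,t):=\sigma(R(t)|y|,t)$ equals $1$ on the boundary of the unit ball $B$ and satisfies
\begin{equation}
v_t=R^{-2}\Delta v+\frac{\dot R}{R}\,y\cdot\nabla v-v,\qquad
\frac{\dot R}{R}=\frac{\mu}{4\pi}\int_B(v-\theta)\,dy.\label{fixed}
\end{equation}
Parabolic $L^p$ estimates, followed by repeated Schauder estimates, give the following property.
\begin{description}
\item[(R)] If $t\ge1$ and $R(t)$ lies in a compact set $J\subset(0,\infty)$, then each derivative of $v$ on $\overline B$, and each derivative of $R$, is bounded at time $t$ by a constant depending only on its order and on $J,\mu,\theta$.
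\end{description}

Let $\phi(r):=r^{-1}\sinh r$ and
\begin{equation}
\ell(\rho):=\frac{\phi'(\rho)}{\phi(\rho)}=\coth\rho-\frac1\rho=\sum_{k\ge1}\frac{2\rho}{\rho^2+k^2\pi^2}.\label{ell}
\end{equation}
For $\rho>0$ we have $0<\ell<1$ and $\ell'=1-\ell^2-2\ell/\rho>0$. The solution of $\Delta\sigma=\sigma$ in the ball of radius $\rho$ with boundary value $1$ is $\sigma_\rho:=\phi/\phi(\rho)$. Its mean value is
\[
n_s(\rho):=3\ell(\rho)/\rho,
\]
which decreases from $1$ to $0$, with $n_s'<0$, by \eqref{ell}. The dormant state $(\sigma_*,R_*)$ is therefore given by $n_s(R_*)=\theta$ and $\sigma_*=\sigma_{R_*}$. We set $V_*:=R_*^3/3$ and $q_*:=\ell(R_*)$. Then
\begin{equation}
R_*^2q_*=\theta V_*,\qquad q_*^2>1-\theta,\label{stat}
\end{equation}
where the inequality is equivalent to $n_s'(R_*)<0$.

The first lemma makes the bounds of \cite{FR} on the radius precise.

\begin{lem}\label{bounds}
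\begin{enumerate}
\item[(i)] Every solution satisfies $\inf_{t\ge0}R(t)>0$.
\item[(ii)] If $\mu<\mu_c$, every solution satisfies $\sup_{t\ge0}R(t)<\infty$.
\item[(iii)] If $\mu\ge\mu_c$ and $n(0)>\sqrt\theta$, for instance if $\sigma_0\equiv1$, then $R(t)\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $t\ge1$ and $\rho:=e^\mu R(t)$, so that $R\le\rho$ on $[t-1,t]$. Since $(\partial_t-\Delta)(1-\sigma)\le1$, the maximum principle gives
\[
1-\sigma(r,t-1+s)\le\frac{\rho^2-r^2}{6}+\frac\rho r\sin\Big(\frac{\pi r}{2\rho}\Big)e^{-\pi^2s/(4\rho^2)},\qquad0\le s\le1.
\]
Thus $1-n(t)\le\rho^2/6+2e^{-\pi^2/(4\rho^2)}$. It follows that $\dot R(t)>0$ whenever $R(t)$ is below a fixed positive constant.

(ii) Suppose that $R$ is unbounded, and let
\[
g_*:=\lim_{L\to\infty}\sup\{\dot V(t)/V(t):R(t)\ge L\}\in[0,\mu].
\]
Choose $t_k\to\infty$ with $R(t_k)\to\infty$ and $\dot V(t_k)/V(t_k)\to g_*$. Fix $g>g_*$ and $s>0$. On $[t_k-s,t_k]$ the radius tends uniformly to infinity. Hence, for large $k$, on this interval we have $\dot V\le gV$ and $R\ge\rho_k:=e^{-gs/3}R(t_k)$. Comparison in the ball of radius $\rho_k$ yields
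\[
\sigma(r,t_k)\le e^{-s}+\sigma_{\rho_k}(r),\qquad r\le\rho_k.
\]
Therefore $\limsup_k\sigma(yR(t_k),t_k)\le e^{-s}$ for $0<y<e^{-gs/3}$. As $s$ is arbitrary, this upper limit is at most $y^{3/g}$ for each $y\in(0,1)$. By Fatou's lemma,
\[
\limsup_kn(t_k)\le3\int_0^1y^{2+3/g}\,dy=\frac g{1+g}.
\]
Letting $g\downarrow g_*$ and setting $z:=g_*/(1+g_*)$, we get $z/(1-z)\le\mu(z-\theta)$. Hence $z>0$ and
\[
\frac1\mu\le1+\theta-z-\frac\theta z\le(1-\sqrt\theta)^2,
\]
that is, $\mu\ge\mu_c$.

(iii) By \eqref{bal}, $\dot n=3q/R-n+\mu(n-\theta)(1-n)$. At a positive time when $n=\sqrt\theta$, this gives $\dot n>\sqrt\theta\,(\mu/\mu_c-1)\ge0$. So $n>\sqrt\theta$ for all times, and $\dot V\ge\mu(\sqrt\theta-\theta)V$.
\end{proof}

We regard \eqref{fixed} as an evolution equation for $(v-1,R)$ in $L^2_{\rm rad}(B)\times\mathbb R$, with domain $(H^2\cap H^1_0)_{\rm rad}(B)\times\mathbb R$. Stability always refers to the norm of the latter space. The right hand side is smooth for $R>0$, and its derivative at the dormant state is sectorial with compact resolvent. By the principle of linearized stability \cite[Section 9.1]{L}, the dormant state is locally exponentially stable if all eigenvalues have negative real part, and unstable if one has positive real part. The spectral problem is the radial case of the one studied in \cite{FH1,FH2}. We prove the facts that we need.

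\begin{lem}\label{spec}
There is $\mu_H=\mu_H(\theta)$ such that the dormant state is locally exponentially stable for $\mu<\mu_H$ and unstable for $\mu>\mu_H$. It satisfies
\begin{equation}
\mu_H>\max\Big\{2,\frac1{1-\theta}\Big\}.\label{muH}
\end{equation}
Moreover, $\mu_H\to2$ as $\theta\to0$, and $\mu_H<\mu_c$ for $\theta$ close to $1$.
\end{lem}

\begin{proof}
Let $(\delta v,\delta R)$ be an eigenvector with eigenvalue $s$. The function $w(r):=\delta v(r/R_*)-\delta R\,r\sigma_*'(r)/R_*$ solves
\[
\Delta w=(1+s)w,\qquad w(R_*)=-q_*\delta R,\qquad
\big(s-\mu(1-\theta)\big)R_*^2\,\delta R=\mu\int_0^{R_*}wr^2dr.
\]
Hence the eigenvalues with $\operatorname{Re}s>-1$ are the zeros of
\[
F(s):=s-\mu(1-\theta)+\mu q_*P(s),\qquad
P(s):=\frac{\ell(R_*\sqrt{1+s})}{\sqrt{1+s}}=\frac2{R_*}\sum_{k\ge1}\frac1{s+\lambda_k},
\]
where $\lambda_k:=1+k^2\pi^2/R_*^2$. By \eqref{stat}, $F(0)>0$. Also,
\begin{equation}
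\frac{2q_*}{R_*}\sum_k\frac1{\lambda_k^2}=-q_*P'(0)=\frac{q_*}2\big(q_*-R_*\ell'(R_*)\big)<\frac12.\label{half}
\end{equation}
For $\omega>0$, the equation $F(i\omega)=0$ is equivalent to
\begin{equation}
1-\theta=\frac{2q_*}{R_*}\sum_k\frac{\lambda_k}{\lambda_k^2+\omega^2},\qquad
\frac1\mu=\frac{2q_*}{R_*}\sum_k\frac1{\lambda_k^2+\omega^2}.\label{hopf}
\end{equation}
The right hand side of the first equation decreases strictly from $q_*^2$ to $0$. So this equation has exactly one root $\omega_H>0$, and the second equation then defines $\mu_H$. Inequality \eqref{muH} follows from \eqref{half} and from $\lambda_k>1$.

Zeros with $\operatorname{Re}s\ge0$ satisfy $|s|\le2\mu$. Their number is therefore constant for $\mu<\mu_H$ and constant for $\mu>\mu_H$. If $\mu\le2$ there are none: by \eqref{half}, $\operatorname{Im}F(s)$ has the sign of $\operatorname{Im}s$ in this half-plane, and $F$ increases on $[0,\infty)$. If $\mu$ is large, then $F(\mu(1-\theta)/2)<0$, so there is a positive zero. This proves the statements on stability.

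As $\theta\to0$ we have $R_*\to\infty$, $q_*\to1$ and $P(s)\to(1+s)^{-1/2}$ locally uniformly in $\operatorname{Re}s>-1$. Thus $\omega_H\to0$ and $1/\mu_H=-q_*\operatorname{Im}P(i\omega_H)/\omega_H\to1/2$.

As $\theta\to1$ we have $R_*\to0$, $q_*\sim R_*/3$, $1-\theta\sim R_*^2/15$ and $R_*^4\mu_c\to900$. Since
\[
\sum_k\frac{k^2\pi^2}{k^4\pi^4+400}\le\frac1{40}+\frac16-\frac1{\pi^2}<\frac1{10},
\]
the first equation in \eqref{hopf} gives $\omega_H<20/R_*^2$ for small $R_*$. Keeping only the term $k=1$ in the second one, we obtain $\limsup R_*^4\mu_H\le\frac32(\pi^4+400)<900$.
\end{proof}

\section{A Lyapunov functional and global convergence}\label{sec:lyap}

In this section we show that the dormant state attracts every solution as long as the damping coefficient in \eqref{osc} is nonnegative. We use the following terminology.

\begin{defn}
A solution converges exponentially to the dormant state if there are $C,\delta>0$ such that
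\[
|R(t)-R_*|+\max_{0\le y\le1}|\sigma(yR(t),t)-\sigma_*(yR_*)|\le Ce^{-\delta t}\qquad\mbox{for all }t\ge0.
\]
The dormant state is globally stable if it is stable and every solution converges exponentially to it.
\end{defn}

\begin{thm}\label{thm1}
Let $0<\theta<1$ and $\mu(1-\theta)\le1$. Then the dormant state is globally stable.
\end{thm}

\begin{rem}
Multiplying \eqref{osc} by $\dot V$ produces the term $R^2q\dot V=R^4q\dot R$. The usual energy of \eqref{eq1} satisfies
\[
\frac d{dt}\int_0^R\frac12(\sigma_r^2+\sigma^2)r^2dr=-\int_0^R\sigma_t^2r^2dr+\frac12(1-q^2)R^2\dot R,
\]
so its boundary term has the wrong powers of both $q$ and $R$. The next lemma supplies an energy with the right ones.
\end{rem}

We work with $m:=r\sigma$, which solves
\begin{equation}
m_t=m_{rr}-m\quad\mbox{for }0<r<R(t),\qquad m(0,t)=0.\label{meq}
\end{equation}
On the free boundary,
\begin{equation}
m=R,\qquad m_r=1+Rq,\qquad m_t=-Rq\dot R.\label{mbc}
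\end{equation}

\begin{lem}\label{lagr}
Let $K=[R_1,R_2]\times[q_1,q_2]\subset(0,\infty)^2$. There exist $L,h\in C^\infty(\mathbb R^3)$, with $h>0$, and $b\in C^\infty([R_1,R_2])$ with the following property. As long as $t>0$ and $(R(t),q(t))\in K$,
\begin{equation}
\frac d{dt}\Big(\int_0^RL(r,m,m_r)\,dr-\int_{R_1}^Rb(\rho)\,d\rho\Big)
=-R^2q\dot V-\int_0^Rh(r,m,m_r)\,m_t^2\,dr.\label{work}
\end{equation}
\end{lem}

\begin{proof}
{\itshape Step I (choice of the weight).}
The map
\[
I(r,m,p):=\big(e^{-r}(p+m),\,e^{r}(p-m)\big)
\]
is constant along $(r,z(r),z'(r))$ whenever $z''=z$, and its value determines $z$. For $\rho,q>0$ set
\[
\Psi(\rho,q):=I(\rho,\rho,1+\rho q).
\]
We claim that $\Psi$ is injective. Indeed, if $z''=z$, $z(\rho)=\rho>0$ and $z'(\rho)>1$, then $z$ is positive and convex on $[\rho,\infty)$, so that $z(r)>r$ for all $r>\rho$. Thus $\rho$ is the largest root of $z(r)=r$, and $z$ determines both $\rho$ and $q$.

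Furthermore, the Jacobian determinant of $(\rho,p)\mapsto I(\rho,\rho,p)$ is $2(1-p)$, which does not vanish for $p=1+\rho q$. Hence $\Psi$ is a diffeomorphism of $(0,\infty)^2$ onto an open subset of $\mathbb R^2$. Using a cutoff function, we can then find a positive $G\in C^\infty(\mathbb R^2)$ such that $G(\Psi(\rho,q))=\rho^2/q$ on $K$. The function $h:=G\circ I$ satisfies
\begin{equation}
h_r+ph_m+mh_p=0\ \mbox{ in }\mathbb R^3,\qquad h(\rho,\rho,1+\rho q)=\frac{\rho^2}q\ \mbox{ on }K.\label{h}
\end{equation}

{\itshape Step II (the Lagrangian).}
As in \cite{Z,M}, define
\[
L(r,m,p):=\int_0^p(p-\eta)\,h(r,m,\eta)\,d\eta+\int_0^m\zeta\,h(r,\zeta,0)\,d\zeta.
\]
Then $L_{pp}=h$ and
\[
L_m-L_{pr}-pL_{pm}=mh.
\]
Indeed, this identity holds at $p=0$, and its derivative with respect to $p$ is the first relation in \eqref{h}. Along a solution of \eqref{meq} we therefore have
\[
L_m-\frac{d}{dr}L_p=h\,(m-m_{rr})=-h\,m_t.
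\]
Integrating by parts, and using $m_t(0,t)=0$ together with \eqref{mbc}, we get
\begin{equation}
\frac d{dt}\int_0^RL\,dr=-\int_0^Rh\,m_t^2\,dr+\mathcal B(R,q)\,\dot R,\label{dL}
\end{equation}
where
\[
\mathcal B(\rho,q):=L(\rho,\rho,1+\rho q)-\rho q\,L_p(\rho,\rho,1+\rho q).
\]
By the second relation in \eqref{h}, on $K$ we have
\[
\partial_q\mathcal B=-\rho^2q\,h(\rho,\rho,1+\rho q)=-\rho^4.
\]
Since $K$ is a rectangle, $\mathcal B(\rho,q)=b(\rho)-\rho^4q$ on $K$ for some smooth function $b$. Inserting this in \eqref{dL} gives \eqref{work}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We have $\mu\le(1-\theta)^{-1}<\mu_c$. By Lemma \ref{bounds}, the radius of a given solution stays in a compact interval $[R_1,R_2]\subset(0,\infty)$. Hence the bounds in (R) hold uniformly for $t\ge1$, and in particular $q$ is bounded above there.

It is also bounded away from zero for $t\ge1$. Otherwise $q(t_k)\to0$ for some $t_k\to\infty$. A subsequence of the time translates by $t_k$ would then converge smoothly to a solution defined for all $t\in\mathbb R$, with values in $[0,1]$ and with $q(0)=0$. This contradicts Hopf's lemma.

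We may thus apply Lemma \ref{lagr} with a rectangle $K$ containing $(R(t),q(t))$ for all $t\ge1$. The functional
\[
\mathcal E(t):=\frac{\dot V^2}{2\mu}+\frac\theta2V^2+\int_0^RL(r,m,m_r)\,dr-\int_{R_1}^Rb(\rho)\,d\rho
\]
is bounded on $[1,\infty)$. Multiplying \eqref{osc} by $\dot V$ and adding \eqref{work}, we obtain
\begin{equation}
\frac{d\mathcal E}{dt}+\Big(\frac1\mu-(1-\theta)\Big)\dot V^2+\int_0^Rh(r,m,m_r)\,m_t^2\,dr=0.\label{energy}
\end{equation}
The arguments of $h$ stay in a compact set, on which $h$ has a positive lower bound. Consequently
\[
\int_1^\infty\!\!\int_0^{R(t)}m_t^2\,dr\,dt<\infty.
\]
By (R), this implies $\max_r|m_t(r,t)|\to0$ as $t\to\infty$. The last relation in \eqref{mbc} gives $\dot R\to0$, that is, $n\to\theta$.

Every limit point of $(v(\cdot,t),R(t))$ in $C^2(\overline B)\times\mathbb R$ therefore corresponds to a pair $(\sigma_\rho,\rho)$ with $n_s(\rho)=\theta$, which is the dormant state. By (R), the solution converges to it in this space. Since $\mu<\mu_H$ by \eqref{muH}, Lemma \ref{spec} gives stability and the exponential rate.
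\end{proof}

\begin{cor}\label{cor1}
Let $\mu>0$. The dormant state is globally stable for every $\theta\in(0,1)$ if and only if $\mu\le1$.
\end{cor}

\begin{proof}
If $\mu\le1$, Theorem \ref{thm1} applies for every $\theta$. If $\mu>1$, then $\mu\ge\mu_c(\theta)$ for small $\theta$, and Lemma \ref{bounds}(iii) provides unbounded solutions.
\end{proof}

\section{Absence of oscillations and the exact threshold}\label{sec:thr}

When $\mu(1-\theta)>1$, the damping coefficient in \eqref{osc} is negative and \eqref{energy} no longer gives monotonicity. However, a shrinking tumor steepens its nutrient profile and so increases the flux $q$. Here we quantify this effect and use it to exclude oscillations. We set
\[
\gamma:=\frac{q_*^2}2\in\Big(0,\frac12\Big),\qquad S:=\sqrt\theta+\sqrt{1-\gamma}.
\]

\begin{thm}\label{thm2}
Suppose that $\mu S^2<1$. Then the dormant state is stable, and every solution either converges exponentially to it or satisfies $R(t)\to\infty$.
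\end{thm}

\begin{rem}
As $\theta\to0$, both $S^{-2}$ and $\mu_H$ tend to $2$. In this limit Theorem \ref{thm2} thus covers the whole interval on which the dormant state is linearly stable. For $\mu_c\le\mu<S^{-2}$ both alternatives occur, by Lemma \ref{bounds}(iii).
\end{rem}

We introduce the nutrient deficit $U:=V-N=\int_0^R(1-\sigma)r^2dr$, whose stationary value is $U_*:=(1-\theta)V_*$. By \eqref{bal},
\begin{equation}
\dot V=\mu\big((1-\theta)(V-V_*)-(U-U_*)\big).\label{VU}
\end{equation}
The proof of Theorem \ref{thm2} rests on the following estimate.

\begin{lem}\label{deficit}
Let $0<\kappa<1$ and $t>0$. Assume that $\xi:=V(t)-V_*>0$ and that
\[
V(s)-V_*\le\xi e^{\kappa(t-s)}\qquad\mbox{for }0\le s\le t.
\]
Then
\[
U(t)-U_*\le\frac{1-\gamma\kappa}{1-\kappa}\,\xi+V_*e^{-t}.
\]
\end{lem}

\begin{proof}
For $0\le s\le t$ let
\[
\widehat V(s):=V_*+\xi e^{\kappa(t-s)},\qquad\widehat R:=(3\widehat V)^{1/3}.
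\]
Let $\widehat\sigma$ be the bounded solution of \eqref{eq1} in the prescribed domain $r<\widehat R(s)$, with boundary value $1$ and initial value $0$. It is smooth for $s>0$. Denote its deficit by $\widehat U$ and its normal derivative on the boundary by $\widehat q$. Since $R\le\widehat R$ and $\widehat\sigma\le1$, the maximum principle gives $\widehat\sigma\le\sigma$ for $r\le R(s)$. As $\widehat R(t)=R(t)$, we deduce that $U(t)\le\widehat U(t)$.

We now bound $\widehat q$ from below. The speed
\[
\nu(s):=-\widehat R'(s)=\kappa\Big(\frac{\widehat R}3-\frac{V_*}{\widehat R^2}\Big)
\]
is positive and decreasing in $s$. Fix $s_0\in(0,t]$ and set
\[
\beta:=1+\frac{q_*\nu(s_0)}2,\qquad Z(r,s):=\frac{\phi(\beta r)}{\phi(\beta\widehat R(s))}.
\]
For $s\le s_0$ we have $\ell(\beta\widehat R)\,\nu\ge q_*\nu(s_0)=2(\beta-1)$, and hence
\[
Z_s-\Delta Z+Z=\big(\beta\,\ell(\beta\widehat R)\,\nu-\beta^2+1\big)Z\ge(\beta-1)^2Z\ge0.
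\]
Thus $\widehat\sigma\le Z$ for $s\le s_0$, with equality on the boundary. It follows that
\[
\widehat q(s_0)\ge\beta\,\ell(\beta\widehat R(s_0))\ge\beta q_*=q_*+\gamma\nu(s_0).
\]
Since $s_0$ is arbitrary, \eqref{stat} gives
\[
\widehat R^2\widehat q\ge\theta V_*+\gamma\kappa(\widehat V-V_*)\qquad\mbox{on }(0,t].
\]

The second balance law in \eqref{bal} holds for any moving ball. It yields
\[
\widehat U'+(\widehat U-U_*)=\widehat V-U_*-\widehat R^2\widehat q\le(1-\gamma\kappa)\,\xi e^{\kappa(t-s)}.
\]
We integrate this inequality, starting from $\widehat U(0)=V_*+\xi e^{\kappa t}$, and obtain
\[
\widehat U(t)-U_*\le V_*e^{-t}+\xi e^{-(1-\kappa)t}+\frac{1-\gamma\kappa}{1-\kappa}\,\xi\big(1-e^{-(1-\kappa)t}\big).
\]
The conclusion follows because $1-\gamma\kappa\ge1-\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $S^2>1/2$, we have $\mu<2<\mu_H$. So the dormant state is locally exponentially stable.

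{\itshape Step I (a one-sided bound).}
We show that
\begin{equation}
\limsup_{t\to\infty}R(t)\le R_*\qquad\mbox{or}\qquad\liminf_{t\to\infty}R(t)\ge R_*.\label{side}
\end{equation}
Choose $\kappa:=\sqrt\theta/S\in(0,1)$, so that
\[
\frac\theta\kappa+\frac{1-\gamma}{1-\kappa}=S^2,
\]
and let $X(t):=e^{\kappa t}(V(t)-V_*)$. If $X$ is bounded above, the first inequality in \eqref{side} holds. Assume that it is not.

At any time $t>0$ with $X(t)=\max_{[0,t]}X>0$, Lemma \ref{deficit} applies. Together with \eqref{VU} it gives
\[
\dot V\ge-\mu\Big(\theta+\frac{(1-\gamma)\kappa}{1-\kappa}\Big)(V-V_*)-\mu V_*e^{-t},
\]
and therefore
\begin{equation}
\dot X(t)\ge\kappa(1-\mu S^2)X(t)-\mu V_*.\label{X}
\end{equation}
Pick such a time $t_0$ at which the right hand side of \eqref{X} is positive. Then $\dot X>0$ on $[t_0,\infty)$. Indeed, at the first later zero of $\dot X$, the function $X$ would again equal its running maximum and would exceed $X(t_0)$, contradicting \eqref{X}. In particular $V>V_*$ for $t\ge t_0$, and \eqref{side} is proved.

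{\itshape Step II (convergence).}
Suppose that $R(t)$ does not tend to infinity. Let $\rho$ be the upper limit of $R$ in the first case of \eqref{side}, and the lower limit in the second. Then $0<\rho<\infty$, by Lemma \ref{bounds}(i). We can choose $t_k\to\infty$ with $R(t_k)\to\rho$ and $\dot R(t_k)\to0$, using the mean value theorem if $R$ has a limit and local extrema otherwise.

By (R) and the bound $|\dot V|\le\mu V$, a subsequence of the time translates by $t_k$ converges smoothly, on bounded time intervals, to a solution $(\sigma^\infty,R^\infty)$ defined for all $t\in\mathbb R$. It satisfies $R^\infty(0)=\rho$, and $\sigma^\infty(\cdot,0)$ has mean value $\theta$.

In the first case, $R^\infty\le\rho\le R_*$ at all times. Comparison on $[-T,0]$ gives $\sigma^\infty(\cdot,0)\ge\sigma_\rho-e^{-T}$ for every $T>0$, so that $\sigma^\infty(\cdot,0)\ge\sigma_\rho$. Taking mean values, we find
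\[
\theta\ge n_s(\rho)\ge n_s(R_*)=\theta.
\]
In the second case, $R^\infty\ge\rho\ge R_*$. Comparison in the ball of radius $\rho$ gives $\sigma^\infty(\cdot,0)\le\sigma_\rho$, and the inequalities above are reversed.

In both cases $\rho=R_*$ and $\sigma^\infty(\cdot,0)=\sigma_*$. Thus $(v(\cdot,t_k),R(t_k))$ tends to the dormant state in $C^2(\overline B)\times\mathbb R$ along a subsequence. Local exponential stability completes the proof.
\end{proof}

\begin{cor}\label{cor2}
Let $0<\theta\le1/50$. The dormant state is globally stable if and only if
\[
\mu<\frac1{(1-\sqrt\theta)^2}.
\]
\end{cor}

\begin{proof}
The condition is necessary by Lemma \ref{bounds}(iii). For the converse, note that $\ell(100)>0.99$, so that $n_s(100)>1/50\ge\theta$. Hence $R_*>100$ and $q_*>0.99$. It follows that $1-\gamma<0.51$ and
\[
S+\sqrt\theta=2\sqrt\theta+\sqrt{1-\gamma}<0.283+0.715<1.
\]
Thus $\mu<\mu_c$ implies $\mu S^2<1$, and Theorem \ref{thm2} applies. The alternative $R(t)\to\infty$ is excluded by Lemma \ref{bounds}(ii).
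\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} H.M. Byrne, M.A.J. Chaplain, Growth of nonnecrotic tumors in the presence and absence of inhibitors, Math. Biosci. 130 (1995), 151--181.

\bibitem{C} S. Cui, Analysis of a free boundary problem modeling tumor growth, Acta Math. Sin. (Engl. Ser.) 21 (2005), 1071--1082.

\bibitem{CF} S. Cui, A. Friedman, Analysis of a mathematical model of the effect of inhibitors on the growth of tumors, Math. Biosci. 164 (2000), 103--137.

\bibitem{FH1} A. Friedman, B. Hu, Bifurcation from stability to instability for a free boundary problem arising in a tumor model, Arch. Ration. Mech. Anal. 180 (2006), 293--330.

\bibitem{FH2} A. Friedman, B. Hu, Stability and instability of Liapunov--Schmidt and Hopf bifurcation for a free boundary problem arising in a tumor model, Trans. Amer. Math. Soc. 360 (2008), 5291--5342.

\bibitem{FL} A. Friedman, K.-Y. Lam, Analysis of a free-boundary tumor model with angiogenesis, J. Differential Equations 259 (2015), 7636--7661.

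\bibitem{FR} A. Friedman, F. Reitich, Analysis of a mathematical model for the growth of tumors, J. Math. Biol. 38 (1999), 262--284.

\bibitem{G} H.P. Greenspan, Models for the growth of a solid tumor by diffusion, Stud. Appl. Math. 51 (1972), 317--340.

\bibitem{LF} P. Lappicy, B. Fiedler, A Lyapunov function for fully nonlinear parabolic equations in one spatial variable, arXiv:1802.09754.

\bibitem{L} A. Lunardi, Analytic Semigroups and Optimal Regularity in Parabolic Problems, Birkh\"auser, Basel, 1995.

\bibitem{M} H. Matano, Asymptotic behavior of solutions of semilinear heat equations on $S^1$, in: Nonlinear Diffusion Equations and Their Equilibrium States II, Springer, New York, 1988, 139--162.

\bibitem{ST} H.L. Smith, H.R. Thieme, Monotone semiflows in scalar non-quasi-monotone functional differential equations, J. Math. Anal. Appl. 150 (1990), 289--306.

\bibitem{W} J. Wu, Analysis of a mathematical model for tumor growth with Gibbs--Thomson relation, arXiv:1611.03694.

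\bibitem{WXZ} J. Wu, H. Xu, Y. Zhuang, Analysis of a nonlinear free boundary problem modeling the radial growth of two-layer tumors, arXiv:2501.04212.

\bibitem{Z} T.I. Zelenyak, Stabilization of solutions of boundary value problems for a second order parabolic equation with one space variable, Differential Equations 4 (1968), 17--22.

\end{thebibliography}
\end{document}
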